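\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SLZ}{\operatorname{SL}_2(\Z)}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumst}{\mathop{{\sum}^{*}}}
\renewcommand{\Re}{\operatorname{Re}}
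\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Eichler-Selberg Type Identities for Forms with Poles at the Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\centerline{\bf Abstract}

\noindent
Mertens proved that the Rankin-Cohen brackets of a weight $\frac32$ mock modular form with holomorphic shadow and a holomorphic modular form of weight $\frac12$ become (quasi-)modular after the addition of an explicit series. We remove both holomorphy assumptions. The coefficients of the series are then shifted convolution sums which in general diverge exponentially. We show that they are summable by Abel means and analytic continuation, and that the identity remains true. The same holds for all pairs of weights in $\frac12+\Z$, provided that the bracket has weight at least $2$. As examples we obtain class number relations and identities for the coefficients of the $j$-function.

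\section{Introduction}
One of the oldest identities for the coefficients of a mock modular form is the relation of Kronecker and Hurwitz,
\begin{equation}\label{eq:KH}
\sum_{s\in\Z}H(4r-s^2)+\sum_{d\mid r}\min\left(d,\frac rd\right)=2\sigma_1(r).
\end{equation}
Here $H(n)$ is the Hurwitz class number, with $H(0)=-\frac1{12}$. By a theorem of D.~Zagier \cite{HZ}, the series $\mathscr H=\sum H(n)q^n$ is the holomorphic part of a harmonic Maa{\ss} form of weight $\frac32$ whose shadow is a multiple of $\vartheta=\sum_{n\in\Z}q^{n^2}$. The first sum in \eqref{eq:KH} is a coefficient of $\mathscr H\vartheta$, and the second one compensates for the failure of this product to be modular.

M.~H.~Mertens \cite[Theorem 5.4]{Mer} showed that this is a general phenomenon. Let $f$ be a harmonic Maa{\ss} form of weight $\frac32$ whose shadow is holomorphic at the cusps, and let $g$ be a holomorphic modular form of weight $\frac12$. Then each Rankin-Cohen bracket $[f^+,g]_\nu$ is (quasi-)modular up to an explicit indefinite theta series which depends only on $g$ and the shadow. He proved the same for mock theta functions and unary theta series of weight $\frac32$ \cite[Theorem 6.3]{Mer}. His tool is holomorphic projection \cite{St,GZ}, whose use for mock modular forms goes back to S.~Zwegers and D.~Zagier and to \cite{IRR}.

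There are by now many results of this kind. They include relations obtained from theta lifts \cite{BS,MM}, relations for singular moduli \cite{DMO}, and recursions for class numbers and mock theta functions \cite{BGKR,ORR1,ORR2,Wang}. Closest to the present paper is the work of Mertens and K.~Ono \cite{MO}, extended to nearly holomorphic forms by S.~Das and V.~Kalia \cite{DK}. There the shadow and $g$ are cusp forms, and the correction consists of values of shifted convolution Dirichlet series. Their regularized projection permits exponential growth at the cusps as long as it comes from a holomorphic principal part. To the best of our knowledge, none of the existing results treats a correction series with exponentially growing terms. But this is what one meets when the shadow or $g$ has a pole, as do Borcherds' forms of weight $\frac12$ \cite{Zag} and the shadow of the generating function of the cycle integrals of $j$ \cite{DIT}.

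In this article we show that Mertens' theorem needs no assumption on the poles. Order the integers by
\[0\prec-1\prec-2\prec-3\prec\cdots\prec1\prec2\prec3\prec\cdots.\]
Let $f$ be \emph{any} harmonic weak Maa{\ss} form of weight $\frac32$, with non-holomorphic coefficients $b_f(n)$, and let $g=\sum a_g(m)q^m$ be \emph{any} weakly holomorphic modular form of weight $\frac12$, both on $\Gamma_1(4N)$. We prove in Theorem \ref{thm:32} that
\begin{equation}\label{eq:intro}
[f^+,g]_\nu+2^{1-2\nu}\sqrt\pi\binom{2\nu}{\nu}\sum_{r\in\Z}\Bigg(\sumst_{\substack{m-n=r\\ m\succ n}}a_g(m)b_f(n)\left(\sqrt m-\sqrt n\right)^{2\nu+1}\Bigg)q^r
\end{equation}
is a weakly holomorphic modular form of weight $2\nu+2$ (quasi-modular if $\nu=0$). The star means that one inserts the factor $e^{-u\sqrt m}$, continues analytically from large $u$, and lets $u\to0$ along a ray slightly above the real axis. The existence of this limit is part of the theorem. For example, the coefficients of $j-744=\sum c(n)q^n$ satisfy
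\[\sumst_{n}c(n)c(n+r)=0\qquad(r\geq1).\]
Both statements are special cases of Theorem \ref{thm:main}. It covers all weights $k,\ell\in\frac12+\Z$ with $k+\ell+2\nu\geq2$ without further hypothesis, and it gives the expansion of the resulting modular form at every cusp. It also covers integral weights, apart from some degenerate cases (cf.\ Remark \ref{rem:range}).

The proof has two steps. We first write $[f,g]_\nu$ as a Poincar\'e series and damp the integral which defines the holomorphic projection. After unfolding, the damping parameter is the endpoint of a contour integral, so that the analytic continuation amounts to moving this endpoint along a hyperbola. The position of the hyperbola relative to two branch points produces the order $\succ$. We then use Mellin transforms to pass from the damped integral to the damped sum. The idea of treating exponential growth by exponential damping and analytic continuation is taken from the regularized inner product of K.~Bringmann, N.~Diamantis, and S.~Ehlen \cite{BDE}.

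Section \ref{sec:prelim} describes the summation method, and Section \ref{sec:mock} collects what we need on harmonic Maa{\ss} forms and Poincar\'e series. The general identity is proved in Section \ref{sec:proj} and specialized to the weights of \cite{Mer} in Section \ref{sec:weight}. Section \ref{sec:ex} contains examples.

\section{Some Preliminaries}\label{sec:prelim}
We write $e(z)=e^{2\pi iz}$ and $(a)_n=a(a+1)\cdots(a+n-1)$. Unless stated otherwise, arguments lie in $(-\pi,\pi]$, so that $\sqrt{-1}=i$. For $j\in\C$ let $\calE_j(z)=z^{j-1}\Gamma(1-j;z)$. We recall from \cite[\S8.19, \S8.20]{NIST} that
\begin{align}
\calE_j(z)&=\int_1^\infty e^{-zx}x^{-j}\,dx&&(\Re z>0),\label{eq:Eint}\\
\calE_j(z)&=\Gamma(1-j)z^{j-1}-\sum_{p=0}^\infty\frac{(-z)^p}{p!\,(1-j+p)},\label{eq:Eser}\\
\calE_j(z)&\ll|e^{-z}/z|&&(|z|\geq1,\ |\arg z|\leq\pi),\label{eq:Easy}
\end{align}
where \eqref{eq:Eser} is read as a limit if $j\in\N$. We shall also use \cite[\S15.4]{NIST}
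\begin{equation}\label{eq:2F1}
{}_2F_1\left(b,b+\tfrac12;2b+1;z\right)=\sqrt{1-z}\;{}_2F_1\left(b+\tfrac12,b+1;2b+1;z\right)=\left(\frac{2}{1+\sqrt{1-z}}\right)^{2b}.
\end{equation}

Throughout, $\Sigma=\{u:0<\arg u<\theta_0\}$ with a sufficiently small $\theta_0\in(0,\frac\pi8]$, and $\theta$ denotes a number in $(0,\theta_0)$. Estimates in a sector are meant to be uniform on each closed subsector. The following definition combines Abelian means with Euler's summation by analytic continuation (cf.\ \cite{Har}).

\begin{definition}\label{def:sum}
Let $t_m\in\C$ for $m\in\frac1N\N$. Suppose that $A(u)=\sum t_me^{-u\sqrt m}$ converges for large $\Re u$ and continues holomorphically to some sector $\Sigma$. Suppose also that there is a polynomial $P$ with $A(u)-P(1/u)\to0$ as $u\to0$ on each ray in $\Sigma$. Then we call $\sum t_m$ \emph{summable} and put $\sumst t_m=P(0)$. If $P$ is constant, we call the series \emph{strictly summable}.
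\end{definition}

The method is linear. By Abel's theorem, a convergent series is strictly summable to its usual value. Next we need a Mellin transform for functions of exponential growth at $0$.

\begin{definition}
A measurable function $U$ on $(0,\infty)$ is \emph{admissible} if $U(v)\ll e^{C/v-bv}$ for some $b,C>0$, and if
\[I_U(\sigma)=\int_0^\infty U(v)e^{-\sigma/v}\frac{dv}v\qquad(\Re\sigma>C)\]
continues holomorphically to the sector $0<\arg\sigma<2\theta_0$ and is $O(|\sigma|^{-A})$ there for some $A\geq0$. For large $\Re s$ we then set
\[M_U(s)=\frac1{\Gamma(s)}\int_0^{\infty e^{2i\theta}}I_U(\sigma)\sigma^{s-1}\,d\sigma.\]
An admissible function is \emph{tame} if the following two conditions hold.
\begin{enumerate}[(i)]
\item $M_U$ continues meromorphically to $\Re s>-\frac14$ with finitely many poles, which are simple and lie in $\frac12+\N_0$. We call these the \emph{poles of $U$}.
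\item For every $\theta$ we have $\Gamma(s)M_U(s)\ll e^{-2\theta\Im s}$ for $|\Im s|\geq1$ in each closed vertical strip of this half-plane.
\end{enumerate}
\end{definition}

Since $\theta$ runs through an open interval, factors of polynomial growth are immaterial in (ii). By Stirling's formula, (ii) holds if $M_U$ is bounded on these parts of the strips. Estimating $I_U$ trivially for large $|\sigma|$, we see that for admissible $U$ and large $p\in\N$,
\begin{equation}\label{eq:decay}
I_U(\sigma)\ll|\sigma|^{-A}e^{-\sqrt{2b|\sigma|}},\qquad M_U(p)\ll p!\,(b/2)^{-p}.
\end{equation}
In particular $M_U$ is well defined and independent of $\theta$. Put $\delta=v\frac d{dv}$.

\begin{lemma}\label{lem:rules}
\begin{enumerate}[(i)]
\item If $U\ll v^{-A}e^{-bv}$, then $U$ is admissible, and $M_U(s)=\int_0^\infty U(v)v^{s-1}dv$ for large $\Re s$.
\item If $U$ is admissible and $a\in\R$, then $v^aU$ is admissible and $M_{v^aU}(s)=M_U(s+a)$.
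\item Let $U$ be smooth with $U,\delta U\ll e^{C/v-bv}$, and let $a\in\R$. Then $U$ is admissible if and only if $U_1=(a-\delta)U$ is, and in this case $M_{U_1}(s)=(a+s)M_U(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Fubini's theorem. For large $\Re\sigma$ we have
\begin{align*}
I_{U/v}&=-I_U',& I_{v^aU}(\sigma)&=\frac{\sigma^a}{\Gamma(a)}\int_1^\infty I_U(\sigma x)(x-1)^{a-1}dx\quad(a>0),\\
I_{U_1}&=aI_U-\sigma I_U',& I_U(\sigma)&=\int_1^\infty I_{U_1}(\sigma x)x^{-a-1}dx.
\end{align*}
By \eqref{eq:decay} and Cauchy's estimate, the right-hand sides give the required continuations and bounds. The formulas for the transforms follow by partial integration and Euler's beta integral.
\end{proof}

We write $\fp\int_0F(v)\,dv$ for the value at $s=0$ of the meromorphic continuation of $\int_0F(v)v^s\,dv$. This notation is only used when $s=0$ is not a pole.

\section{Harmonic Maa{\ss} Forms and Mock Modular Forms}\label{sec:mock}
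Let $\tau=x+iy$ lie in the upper half-plane, and put $v=4\pi y$ and $q^h=e(h\tau)$. From now on we assume that
\begin{equation}\label{eq:weights}
k,\ell\in\tfrac12\Z,\quad\nu\in\N_0,\quad\kappa:=k+\ell+2\nu\in\Z,\quad\kappa\geq2,\quad k\neq1,\quad\ell+\nu\notin-\N_0.
\end{equation}
For $k,\ell\in\frac12+\Z$ this only says that $\kappa\geq2$. In that case we use the theta multiplier and assume that $4$ divides the level.

Let $M^!_\ell(\Gamma)$ be the space of weakly holomorphic modular forms of weight $\ell$ on $\Gamma$. Let $\mathcal H_k(\Gamma)$ be the space of \emph{harmonic weak Maa{\ss} forms}. These are the smooth functions which transform with weight $k$, are annihilated by the weight $k$ Laplacian, and are $O(e^{Cy})$ at every cusp. Put
\[\varphi_{j,n}(v)=v^{1-j}\calE_j(nv)=n^{j-1}\Gamma(1-j;nv)\quad(n\neq0),\qquad\varphi_{j,0}(v)=v^{1-j}.\]
By \cite[Section 3]{BF}, forms $f\in\mathcal H_k(\Gamma(N))$ and $g\in M^!_\ell(\Gamma(N))$ have expansions
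\begin{equation}\label{eq:exp}
f=f^++\frac{b_f(0)}{k-1}v^{1-k}+\sum_{n\neq0}b_f(n)\varphi_{k,n}(v)q^{-n},\qquad g=\sum_ma_g(m)q^m,
\end{equation}
where $m,n\in\frac1N\Z$ are bounded below and the \emph{mock modular form} $f^+$ is a Laurent series in $q^{1/N}$. The \emph{shadow} of $f$ is the weakly holomorphic form
\[\xi_kf=2iy^k\,\overline{\partial f/\partial\overline\tau}=-(4\pi)^{1-k}\sum_n\overline{b_f(n)}q^n.\]
Thus $b_f(n)$ is the number $\overline{c_f^-(n)}$ of \cite{Mer}, and $a_g(n),b_f(n)\ll e^{C\sqrt{|n|}}$. For $n<0$ our convention is $\arg(nv)=\pi$. Another branch would change finitely many coefficients of $f^+$.

With $\alpha=\kappa-j$, it follows from \eqref{eq:Eser} and $\kappa\geq2$ that
\begin{equation}\label{eq:small}
v^{\kappa-1}\varphi_{j,n}(v)=\sum_{p}C_pv^{\alpha+p}+O(|v|^{1/2})\qquad(v\to0,\ \arg v\text{ bounded}).
\end{equation}
Here and below, such sums run over finitely many $p\in\N_0$, and the constants $C_p$ may change from one formula to the next. The expansion is locally uniform in $j\in\C$, with coefficients holomorphic in $j$.

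\subsection{Rankin-Cohen brackets}
Let $D=\frac1{2\pi i}\frac\partial{\partial\tau}$. The bracket
\[[f,g]_\nu=\sum_{\mu=0}^\nu(-1)^\mu\binom{k+\nu-1}{\nu-\mu}\binom{\ell+\nu-1}{\mu}D^\mu f\,D^{\nu-\mu}g\]
satisfies $[f,g]_\nu|_\kappa\gamma=[f|\gamma,g|\gamma]_\nu$ for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SLZ$ by \cite[Theorem 7.1]{Coh}. Here $f|\gamma=(c\tau+d)^{-k}f(\gamma\tau)$ and $g|\gamma=(c\tau+d)^{-\ell}g(\gamma\tau)$ again have expansions \eqref{eq:exp}. Since $k+\ell\in\Z$, the rule $f\otimes g\mapsto f|\gamma\otimes g|\gamma$ is an action of $\SLZ$.

We have $D(\varphi(v)q^h)=(h\varphi-\varphi')q^h$, and therefore
\begin{equation}\label{eq:bracket}
[f,g]_\nu=[f^+,g]_\nu+\sum_{m,n}a_g(m)b_f(n)B_{m,n}(v)q^{m-n},
\end{equation}
where
\[B_{m,n}=\sum_{\mu=0}^\nu\binom{k+\nu-1}{\nu-\mu}\binom{\ell+\nu-1}{\mu}m^{\nu-\mu}\left(n+\frac d{dv}\right)^\mu\varphi_{k,n},\]
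with an additional factor $\frac1{k-1}$ if $n=0$. The operator $n+\frac d{dv}$ maps $\varphi_{j,n}$ to $-j\varphi_{j+1,n}$ if $n\neq0$, and to $(1-j)\varphi_{j+1,0}$ if $n=0$. Hence
\begin{equation}\label{eq:B}
B_{m,n}=\sum_{\mu=0}^\nu\lambda_\mu m^{\nu-\mu}\varphi_{k+\mu,n},
\end{equation}
where the constants $\lambda_\mu$ depend on $(m,n)$ only through whether $n=0$. We set
\[U_{m,n}(v)=v^{\kappa-1}e^{-(m-n)v}B_{m,n}(v).\]

\begin{lemma}\label{lem:ode}
With $h=m-n$ we have
\[(\kappa-1-\delta-hv)U_{m,n}=\frac{(k)_\nu}{\nu!}(1-\delta)(2-\delta)\cdots(\nu-\delta)\left(v^{\ell+\nu}e^{-mv}\right).\]
\end{lemma}
\begin{proof}
The left-hand side is $-v^\kappa e^{-hv}B_{m,n}'$. The derivative of $\varphi_{k,n}$, resp.\ of $\varphi_{k,0}/(k-1)$, is $-e^{-nv}v^{-k}$. Since $\binom{k+\nu-1}{\nu-\mu}(k)_\mu=(k)_\nu/(\nu-\mu)!$, the left-hand side equals
\[(k)_\nu\,e^{-mv}\sum_{\mu=0}^\nu(-1)^\mu\binom{\ell+\nu-1}{\mu}\frac{m^{\nu-\mu}}{(\nu-\mu)!}v^{\ell+2\nu-\mu}.\]
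So does the right-hand side, by Leibniz' rule and $(1-\delta)\cdots(\nu-\delta)=(-1)^\nu v^{\nu+1}\frac{d^\nu}{dv^\nu}v^{-1}$.
\end{proof}

\begin{definition}\label{def:K}
We write $m\succ n$ if $m>\max(n,0)$ or $m<n\leq0$. For such pairs we define
\begin{align*}
K(m,n)&=\frac{(k)_\nu\Gamma(\ell+\nu)}{\Gamma(\kappa)}\,\frac{(m-n)^{\kappa-1}}{m^{\ell+\nu}}\;{}_2F_1\left(\ell+\nu,\nu+1;\kappa;1-\frac nm\right)\qquad(n\neq0),\\
K(m,0)&=\frac{\Gamma(\ell+\nu)}{(k-1)\Gamma(\kappa-\nu-1)}\,m^{k+\nu-1}.
\end{align*}
If $m>0>n$, the hypergeometric function is evaluated by letting $n$ approach the real axis from above.
\end{definition}

Note that
\begin{equation}\label{eq:Kneg}
K(m,n)=(-1)^{\kappa-1}e^{-\pi i(\ell+\nu)}K(-m,-n)\qquad(m<n\leq0).
\end{equation}
For $m>n>0$ and $h=m-n$, the hypergeometric series reads
\begin{equation}\label{eq:Kser}
K(m,n)=h^{\kappa-1}\sum_{p=0}^\infty Q(p)\frac{h^p}{m^{\ell+\nu+p}},\qquad Q(s):=\frac{(k)_\nu(s+1)_\nu\Gamma(\ell+\nu+s)}{\nu!\,\Gamma(\kappa+s)}.
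\end{equation}
For $r>0$ and tame $U$ we put
\[\widetilde M_U(s)=\frac{M_U(s)}{\Gamma(\kappa-1+s)},\qquad\pi_r(U)=r^{\kappa-1}\widetilde M_U(0).\]
If $F=\sum F_r(v)q^r$ satisfies the usual growth conditions, then $\pi_r(v^{\kappa-1}e^{-rv}F_r)$ is the $r$th coefficient of its holomorphic projection. For $n\geq0$, the next lemma is a form of \cite[Lemma 4.4 and Theorem 4.6]{Mer}.

\begin{lemma}\label{lem:K}
For all $m,n$ and $v_0>0$, the function $\one_{v<v_0}U_{m,n}$ is tame with poles in $-\ell-\nu-\N_0$. If $m>\max(n,0)$, the same holds for $U_{m,n}$, and $\pi_{m-n}(U_{m,n})=K(m,n)$.
\end{lemma}
\begin{proof}
The statements on tameness follow from \eqref{eq:Easy}, \eqref{eq:small}, \eqref{eq:B}, and Lemma \ref{lem:rules}(i). Let $U=U_{m,n}$ and $h=m-n$. Lemma \ref{lem:ode} gives
\[\widetilde M_U(s)-h\widetilde M_U(s+1)=Q(s)m^{-\ell-\nu-s}.\]
If $n>0$, then $h^p\widetilde M_U(p)\ll p^A(h/m)^p\to0$, and iteration yields the series \eqref{eq:Kser}. The case $n<0$ follows by analytic continuation in $n$ through the upper half-plane.

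If $n=0$, we fix $\ell,\nu$ and regard $k$ as a variable. By \eqref{eq:B}, both sides of the claimed identity are meromorphic in $k$, and $h^p\widetilde M_U(p)\ll p^{1-k}$. For large real $k$ we thus again obtain the series \eqref{eq:Kser}, and Gau\ss' formula for ${}_2F_1$ at $1$ shows that it equals $K(m,0)$.
\end{proof}

\subsection{Poincar\'e series}
To treat all cusps at once, we use vector-valued forms. Let $\rho$ be a representation of $\SLZ/\Gamma(N)$ on a finite-dimensional space $V$ with $\rho(-1)=(-1)^\kappa$. Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\Gamma_\infty=\langle-1,T\rangle$. For $h\in\frac1N\Z$ let $V_h$ be the $e(h)$-eigenspace of $\rho(T)$. If $\phi$ is a $V$-valued function with $\phi(\tau+1)=\rho(T)\phi(\tau)$, we put
\[\calP[\phi]=\sum_{\gamma\in\Gamma_\infty\backslash\SLZ}\rho(\gamma)^{-1}\phi|_\kappa\gamma.\]
Let $\phi=\phi_0\be$ with $\phi_0(\tau)=\varphi(v)q^h$ and $\be\in V_h$. By the usual computation based on $\gamma\tau=\frac ac-\frac1{c^2(\tau+d/c)}$, the coefficient of $q^r$ in $\calP[\phi]-\phi$ is
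\begin{equation}\label{eq:fourier}
\sum_{c=1}^\infty\frac{\Kl_c(h,r)\be}{c^\kappa}\int_\R\tau^{-\kappa}\phi_0\left(\frac{-1}{c^2\tau}\right)e(-r\tau)\,dx\qquad\left(r\in\tfrac1N\Z\right),
\end{equation}
where
\[\Kl_c(h,r)=\frac1{N^2}\sum_{\substack{a,d\bmod Nc\\ ad\equiv1\ (c)}}e\left(\frac{ha+rd}c\right)\rho\begin{pmatrix}a&(ad-1)/c\\c&d\end{pmatrix}^{-1}.\]
We define the entire functions
\[\calJ(z)=(-2\pi i)^\kappa\sum_{p=0}^\infty\frac{(-4\pi^2z)^p}{p!\,\Gamma(\kappa+p)},\qquad\calJ_R(z)=z^{\kappa-1}\calJ(Rz).\]
The following facts are classical, cf.\ \cite[Chapter 5]{Ran} and \cite{Hec}.

\begin{lemma}\label{lem:poincare}
\begin{enumerate}[(i)]
\item For $s>\frac32$ and $(h,r)\neq(0,0)$ we have
\[\sum_{c=1}^\infty\|\Kl_c(h,r)\|\,c^{-s}\ll_{s,\rho}\gcd(Nh,Nr)^{1/2}.\]
\item For $\be\in V_h$, the series
\[P_{h,\be}=q^h\be+\sum_{r>0}r^{\kappa-1}\sum_{c=1}^\infty\frac{\Kl_c(h,r)\be}{c^\kappa}\calJ\left(\frac{hr}{c^2}\right)q^r\]
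is a weakly holomorphic modular form of weight $\kappa$ for $\rho$, and a cusp form if $h>0$. The only exception is $(\kappa,h)=(2,0)$, where $P_{0,\be}+\be'/v$ is modular for some $\rho$-invariant vector $\be'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $c=c_1c_2$ with $c_1\mid N^\infty$ and $\gcd(c_2,N)=1$, and split $\Kl_c$ according to the class of the matrix modulo $N$. By the Chinese remainder theorem, each part is the product of a sum with at most $N^2c_1$ terms and a classical Kloosterman sum modulo $c_2$. Weil's bound now gives (i).

For $\kappa>2$, part (ii) is \eqref{eq:fourier} with $\phi_0=q^h$. For $\kappa=2$ take $\phi_0=y^sq^h$. Shifting the path of integration by $\pm\frac{iy}2$ and using (i), one sees that the terms with $(h,r)\neq(0,0)$ of the Fourier series converge locally uniformly for $\Re s>-\frac14$, so that we may put $s=0$. The term $h=r=0$ gives a multiple $\be'$ of $1/v$ by \cite{Hec}, and applying $\xi_2$ shows that $\be'$ is invariant.
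\end{proof}

\section{Holomorphic Projection}\label{sec:proj}
Let $r\in\frac1N\N$, and suppose that $\phi$ vanishes for $v\leq2\pi$ and is $O(e^{Cv})$. Then the sum $\calP[\phi]$ is locally finite. We denote by $U_r[\phi]$ the coefficient of $q^r$ in $\calP[\phi]-\phi$, multiplied by $v^{\kappa-1}e^{-rv}$. This function is $O(e^{C'/v})$ and vanishes for large $v$.

Let $\phi=\varphi(v)q^h\be$. We insert \eqref{eq:fourier} and substitute $\tau\mapsto-1/(c^2\tau)$. With the abbreviation $R=r/c^2$, this gives
\begin{multline}\label{eq:unfold}
\int_0^\infty U_r[\phi](v)\Theta(v)\frac{dv}v\\
=\sum_{c=1}^\infty\frac{\Kl_c(h,r)\be}{c^\kappa}\int_0^\infty\!\!\int_\R\varphi(v)q^h\,\frac{e(R/\overline\tau)}{(-\overline\tau)^{\kappa}}\,\Theta\left(\frac v{c^2|\tau|^2}\right)v^{\kappa-2}\,dx\,dv
\end{multline}
for every $\Theta$ for which the right-hand side converges absolutely. Termwise integration shows that
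\begin{equation}\label{eq:laplace}
\frac{e(R/\overline\tau)}{(-\overline\tau)^{\kappa}}=\int_0^\infty\calJ_R(\omega)e(-\omega\overline\tau)\,d\omega.
\end{equation}

\subsection{Decaying terms}
The first lemma is a version of the classical theorem on holomorphic projection.

\begin{lemma}\label{lem:decaying}
Let $\psi=\sum_h\psi_h(v)q^h$ with $\psi_h(v)\in V_h$. Suppose that $\psi_h$ vanishes for $v\leq2\pi$ and that $\psi_h(v)q^h\ll(1+|h|)^{-2}e^{-\varepsilon v}$ for some $\varepsilon>0$. Then $U_r=v^{\kappa-1}e^{-rv}\psi_r+U_r[\psi]$ is tame without poles, and $\sum_{r>0}\pi_r(U_r)q^r$ is a cusp form of weight $\kappa$ for $\rho$.
\end{lemma}
\begin{proof}
As $\psi$ is bounded, Lemma \ref{lem:rules}(i) applies to $U_r$. Take $\Theta=v^s$ in \eqref{eq:unfold} and sum over $h$. By Lemma \ref{lem:poincare}(i) and $|e(R/\overline\tau)|\leq1$, the result converges absolutely for $\Re s>-\frac14$ and is bounded in vertical strips. At $s=0$, the integral over $x$ is evaluated by \eqref{eq:laplace} and Fourier inversion. We obtain, coefficient by coefficient,
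\[\sum_{r>0}\pi_r(U_r)q^r=\sum_{h>0}P_{h,\be_h},\qquad\be_h=\pi_h\left(v^{\kappa-1}e^{-hv}\psi_h\right).\]
The space of cusp forms has finite dimension, so it is closed under coefficientwise convergence.
\end{proof}

\subsection{Growing terms}
Up to powers of $v$, the term $B_{m,n}q^{m-n}$ is bounded by $e^{-(m+n)v/2}$. So we fix $m,n\in\frac1N\Z$ with $m+n\leq0$, and we put $h=m-n$ and $v_0=8\pi$. If $mn<0$, we take $\theta_0$ so small that
\begin{equation}\label{eq:theta0}
m+n+|h|\cos2\theta_0>0.
\end{equation}
For $j\in\C$ let $\alpha=\kappa-j$ as before, and define
\[t(w)=\frac12\left(w-\frac hw\right),\qquad G(w)=\frac1{\sqrt\pi}\int_{v_0}^\infty\varphi_{j,n}(v)v^{\kappa-3/2}e^{-(h+t(w)^2)v}\,dv.\]
For large $|w|$ with $|\arg w|\leq\theta_0$, the integral converges and is $O(e^{-|w|^2})$.

\begin{lemma}\label{lem:G}
The function $G$ continues holomorphically to $\Sigma$. As $w\to0$ in $\Sigma$ we have
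\begin{align*}
G(w)t'(w)&=\sum_pC_pw^{2(\alpha+p)-1}+O(1)&&\text{if }h\neq0,\\
G(w)w^{2\kappa-2}&=C_0w^{2j-3}+O(1)&&\text{if }h=0.
\end{align*}
The first expansion is locally uniform in $j$, with holomorphic coefficients. In the second one, $C_0=0$ unless $n=0$.
\end{lemma}
\begin{proof}
Put $\psi(v)=\pi^{-1/2}e^{nv}\varphi_{j,n}(v)v^{\kappa-3/2}$ and
\[\zeta=m+t(w)^2=\frac{m+n}2+\frac14\left(w^2+\frac{h^2}{w^2}\right),\]
so that $G=\int_{v_0}^\infty\psi(v)e^{-\zeta v}dv$. By \eqref{eq:Easy}, $\psi$ grows at most polynomially.

If $mn<0$, then $\Re\zeta>0$ on $\Sigma$ by \eqref{eq:theta0}, and $\Re\zeta\gg|w|^{-2}$ as $w\to0$. So the integral converges on all of $\Sigma$ and decays faster than any power of $w$.

Otherwise we have $m,n\leq0$. For $w\in\Sigma$, the number $\zeta$ is real only if $|w|^2=|h|$, and then $2\zeta=m+n+|h|\cos(2\arg w)<0$. Hence $\zeta\notin[0,\infty)$, and we take $\arg\zeta\in(0,2\pi)$. The function $\psi$ continues to $-2\pi\leq\arg v\leq0$. It still grows polynomially there, because for $n<0$ this range corresponds to $|\arg(nv)|\leq\pi$. We may therefore turn the path of integration clockwise into the direction $\arg v=-\arg\zeta$. This continues $G$ to all $\zeta\notin[0,\infty)$, and so to $\Sigma$.

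Let $h\neq0$ and $w\to0$ with $\arg w=\theta$. Then $\zeta\to\infty$ and $\arg\zeta\to2\pi-2\theta$. We take the path which runs from $v_0$ to $1/|\zeta|$, once clockwise around $0$, and then to $\infty e^{-2\pi i}$. By \eqref{eq:small} we have $\psi(v)=\sum C_pv^{\alpha+p-1/2}+O(1+|v|^A)$ on this path. The error term contributes $O(|\zeta|^{-1})$. By Hankel's loop integral, a power $v^{b-1}$ contributes an entire function of $b$ times $\zeta^{-b}$, up to an exponentially small error. Thus
\[G=\sum_pC_p\zeta^{-\alpha-p-1/2}+O(|w|^2).\]
Since $w^2\zeta$ and $w^2t'(w)$ are polynomials in $w^2$ which do not vanish at $0$, the first expansion follows.

If $h=0$ and $n<0$, then $\zeta\to n$, so $G$ is bounded. If $m=n=0$, then $\zeta=w^2/4$ and $\sqrt\pi\,G=\zeta^{-\alpha-1/2}\Gamma(\alpha+\frac12;v_0\zeta)$. Hence $G=C_0w^{-2\alpha-1}+O(|\log w|)$.
\end{proof}

The next lemma is the source of the order $\succ$. For any pair with $m'>\max(n',0)$ we put
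\[W_j(m',n')=\fp\int_0^\infty\varphi_{j,n'}(v)e^{-(m'-n')v}v^{\kappa-2}\,dv.\]

\begin{lemma}\label{lem:eval}
Let $h\neq0$ and $\alpha\notin-\N_0$, and put $L_j=\fp\int_0^{\infty e^{i\theta}}G(w)t'(w)\,dw$. Then
\[L_j+\one_{h>0}\fp\int_0^{v_0}\varphi_{j,n}(v)e^{-hv}v^{\kappa-2}\,dv=\begin{cases}W_j(m,n)&\text{if }m>0,\\ e^{-\pi i\alpha}W_j(-m,-n)&\text{if }m<n\leq0,\\0&\text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
By \eqref{eq:small} and Lemma \ref{lem:G}, all terms are holomorphic in $\alpha\in\C\setminus(-\N_0)$. So we may assume that $\alpha>1$, in which case the integrals converge absolutely.

As $w$ runs through the ray, $t=t(w)$ runs through a branch $\mathcal C$ of a hyperbola. If $h>0$, then $\mathcal C$ goes from $-\infty e^{-i\theta}$ to $\infty e^{i\theta}$ inside the upper half-plane. If $h<0$, it goes from $\infty e^{-i\theta}$ to $\infty e^{i\theta}$ inside the right half-plane and meets the real axis only at $\sqrt{|h|}\cos\theta$. In particular,
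\begin{equation}\label{eq:gauss}
\int_{\mathcal C}e^{-t^2v}\,dt=\one_{h>0}\sqrt{\pi/v}\qquad(v>0).
\end{equation}
If $mn<0$, the integral defining $G$ converges along $\mathcal C$, and the claim follows from \eqref{eq:gauss} and Fubini's theorem.

Now let $m,n\leq0$. By \eqref{eq:gauss}, the left-hand side of the claim is $\int_{\mathcal C}\widetilde G\,dt$, where $\widetilde G$ is defined like $G$ with $0$ in place of $v_0$. Suppose first that $n<0$. Then
\[\widetilde G=\frac{\Gamma(\alpha+\frac12)}{\sqrt\pi}\int_1^\infty\left(\zeta+n(x-1)\right)^{-\alpha-1/2}x^{-j}\,dx,\]
with arguments in $(0,2\pi)$. Indeed, for $\zeta<0$ the path is the ray $\arg v=-\pi$, on which we may insert \eqref{eq:Eint}, and both sides are holomorphic for $\zeta\notin[0,\infty)$.

Along $\mathcal C$, the argument of $\zeta$ stays in a compact subset of $(0,2\pi)$, so $|\zeta+n(x-1)|\gg|t|^2+x$. As $j+\alpha=\kappa\geq2$, we may integrate over $t$ first. Write $\zeta+n(x-1)=t^2-X$, where $X=-h-nx\geq|m|$. The function $(t^2-X)^{-\alpha-1/2}$ is holomorphic outside $\{t\in\R:|t|\geq\sqrt X\}$. If $h>0$, we push $\mathcal C$ upwards to infinity and obtain $0$. If $h<0$, then $X\geq|h|$, so $\mathcal C$ passes between the two branch points and can be moved to the imaginary axis. This gives
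\[\int_{\mathcal C}(t^2-X)^{-\alpha-1/2}dt=e^{-\pi i\alpha}\int_\R(t^2+X)^{-\alpha-1/2}dt=e^{-\pi i\alpha}\frac{\sqrt\pi\,\Gamma(\alpha)}{\Gamma(\alpha+\frac12)}X^{-\alpha}.\]
By \eqref{eq:Eint} we have $\Gamma(\alpha)\int_1^\infty(|h|+|n|x)^{-\alpha}x^{-j}dx=W_j(-m,-n)$, which proves the claim. For $n=0$ the same computation applies with $X=|h|$ and without the integral over $x$.
\end{proof}

For $h=0$ we put $L_j=0$. We can now project the Poincar\'e series of a growing term.

\begin{proposition}\label{prop:growing}
Let $j\in\frac12\Z$. Assume that $\alpha\notin-\N_0$ if $h\neq0$, and that $j-1\notin-\N_0$ if $m=n=0$. Let $\be\in V_h$. Then $U=U_r[\one_{v\geq v_0}\varphi_{j,n}q^h\be]$ is tame. Its poles lie in $-\alpha-\N_0$ if $h\neq0$ and in $1-j-\N_0$ if $m=n=0$, and there are none if $m=n\neq0$. Moreover, $\pi_r(U)$ is the coefficient of $q^r$ in
\[\frac{h^{\kappa-1}L_j}{\Gamma(\kappa-1)}\left(P_{h,\be}-q^h\be\right).\]
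\end{proposition}
\begin{proof}
Take $\Theta=e^{-\sigma/v}$ in \eqref{eq:unfold} with $\sigma$ real and large, and put $z=c\sqrt\sigma/2\pi$. The factor $\Theta$ becomes $\exp(-4\pi^2z^2x^2/v-z^2v/4)$. After inserting \eqref{eq:laplace}, the integral over $x$ is Gaussian, and the double integral in \eqref{eq:unfold} equals
\[\frac1{2\sqrt\pi z}\int_0^\infty\calJ_R(\omega)\int_{v_0}^\infty\varphi_{j,n}(v)v^{\kappa-3/2}\exp\left(-hv-\frac{(\omega-h+z^2)^2}{4z^2}v\right)dv\,d\omega.\]
We substitute $\omega=h-z^2+2zt(w)=(1-z/w)(h+zw)$ with $w\geq z$ and obtain
\begin{equation}\label{eq:endpoint}
I_U(\sigma)=\sum_{c=1}^\infty\frac{\Kl_c(h,r)\be}{c^\kappa}\int_z^{z\infty}\calJ_R\left(\left(1-\frac zw\right)(h+zw)\right)G(w)t'(w)\,dw,
\end{equation}
where the path is the ray $z\cdot[1,\infty)$.

Since $0<R\leq r$, the factor $\calJ_R(\cdots)$ is $O(e^{C|w|})$ uniformly in $c$, also for complex $z$. By Lemma \ref{lem:G}, the integral in \eqref{eq:endpoint} is therefore holomorphic in $z$ on $\Sigma$ as well as for large $z$ with $|\arg z|<\theta_0$, and it is $O(|z|^{-A}e^{-|z|^2/2})$ there. So $U$ is admissible.

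For large $\Re s$ we integrate \eqref{eq:endpoint} against $\sigma^{s-1}$, put $z=\beta w$, and integrate by parts in $\beta$, using $\calJ_R(0)=0$. This yields
\begin{equation}\label{eq:MU}
\Gamma(s+1)M_U(s)=(2\pi)^{2s}\sum_{c=1}^\infty\frac{\Kl_c(h,r)\be}{c^{\kappa+2s}}\int_0^{\infty e^{i\theta}}G(w)t'(w)\,\Omega_R(s,w)\,w^{2s}\,dw,
\end{equation}
where
\[\Omega_R(s,w)=-\int_0^1\beta^{2s}\frac\partial{\partial\beta}\calJ_R\left((1-\beta)(h+\beta w^2)\right)d\beta.\]
The function $\Omega_R$ is holomorphic for $\Re s>-\frac12$, and it is even and entire in $w$. It is $O(e^{C|w|})$ uniformly for $\Re s\geq-\frac14$ and $0<R\leq r$. If $h=0$, it is divisible by $w^{2\kappa-2}$.

On the segment $|w|\leq1$ we insert Lemma \ref{lem:G} and the Taylor expansion of $\Omega_R$, and we integrate the finitely many unbounded powers of $w$ explicitly. This continues the integral in \eqref{eq:MU} to $\Re s>-\frac14$, with at most simple poles at the stated points. Away from these points it is $O(e^{-2\theta\Im s})$ in vertical strips, uniformly in $c$. The sum over $c$ converges by Lemma \ref{lem:poincare}(i). By our assumptions on $j$, the poles in this half-plane lie in $\frac12+\N_0$. Hence $U$ is tame.

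Finally, $\Omega_R(0,w)=\calJ_R(h)=h^{\kappa-1}\calJ(hr/c^2)$ does not depend on $w$. None of the explicitly integrated powers produces a pole at $s=0$, so the value of the integral there is $h^{\kappa-1}\calJ(hr/c^2)L_j$. Comparison with Lemma \ref{lem:poincare}(ii) completes the proof.
\end{proof}

\subsection{From integrals to sums}
It remains to show that $\pi_r$ can be applied term by term, provided that the resulting series is summed as in Definition \ref{def:sum}.

\begin{proposition}\label{prop:sum}
Let $x_m\ll e^{C\sqrt m}$ for $m\in\frac1N\Z$, $m>4r$. Suppose that $U=\sum_mx_mU_{m,m-r}$ is tame. Then
\[\sumst_mx_mK(m,m-r)=\pi_r(U).\]
If all poles of $U$ lie in $-\ell-\nu-\N_0$, the series is strictly summable.
\end{proposition}
\begin{proof}
If $(k)_\nu=0$, then $K(m,n)$ and $B_{m,n}$ vanish for $n>0$, and there is nothing to prove. So let $(k)_\nu\neq0$, and put $S(v)=\sum x_me^{-mv}$. The functions $U$, $S$, and each of their derivatives are $O(e^{C'/v-4rv})$. By Lemma \ref{lem:ode},
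\[(\kappa-1-\delta-rv)U=\frac{(k)_\nu}{\nu!}(1-\delta)\cdots(\nu-\delta)\left(v^{\ell+\nu}S\right).\]
Lemma \ref{lem:rules} now shows that $S$ is admissible and that $Z(s):=M_S(s)/\Gamma(s)$ satisfies
\begin{equation}\label{eq:rec}
\widetilde M_U(s)-r\widetilde M_U(s+1)=Q(s)Z(\ell+\nu+s).
\end{equation}
The function $1/Q$ is holomorphic for $\Re s>-\frac14$ and vanishes at the points of $-\ell-\nu-\N_0$ in this half-plane. Hence $Z(\ell+\nu+s)$ continues to $\Re s>-\frac14$ with finitely many poles, all simple and in $\frac12+\N_0$. Under the last hypothesis of the proposition it has no poles. By Stirling's formula and tameness, we have for every $p\in\N_0$ and every $\theta$
\begin{equation}\label{eq:Zbound}
\Gamma(2s)Z(\ell+\nu+p+s)\ll e^{-2\theta\Im s}
\end{equation}
for $|\Im s|\geq1$ in vertical strips.

From $\int_0^\infty e^{-mv-u^2/4v}v^{-3/2}dv=2\sqrt\pi\,e^{-u\sqrt m}/u$ we get
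\[X(u):=\sum_mx_me^{-u\sqrt m}=\frac u{2\sqrt\pi}\,I_{v^{-1/2}S}\left(\frac{u^2}4\right).\]
So $X$ continues to $\Sigma$, where it is $O(|u|^{-A}e^{-\sqrt{2r}|u|})$ by \eqref{eq:decay}. Lemma \ref{lem:rules}(ii) and the duplication formula give $\int_0^{\infty e^{i\theta}}X(u)u^{2s-1}du=\Gamma(2s)Z(s)$.

For $p\in\N_0$ put $d=2(\ell+\nu+p)\in\Z$ and $X_p(u)=\sum x_mm^{-d/2}e^{-u\sqrt m}$. Then $X_p=(-1)^dX^{(-d)}$ if $d\leq0$, and
\[X_p(u)=\frac{u^d}{\Gamma(d)}\int_1^\infty X(ux)(x-1)^{d-1}dx\qquad\text{if }d>0.\]
Thus $X_p$ continues to $\Sigma$, and $\int_0^{\infty e^{i\theta}}X_p(u)u^{2s-1}du$ is the left-hand side of \eqref{eq:Zbound}. For large $p$, the last formula also shows that $X_p(u)\ll(2r)^{-p}$ uniformly in $u$.

We apply Mellin inversion on a ray and move the line of integration to $\Re s=-\frac18$. This is allowed by \eqref{eq:Zbound}, used with angles on either side of that of the ray. We obtain
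\[X_p(u)=P_p(1/u)+O(|u|^{1/4}),\qquad P_p(0)=Z(\ell+\nu+p),\]
with polynomials $P_p$. These are constant for large $p$, and for all $p$ if $Z(\ell+\nu+s)$ has no poles.

By \eqref{eq:Kser} we have, for large $\Re u$,
\[\sum_mx_mK(m,m-r)e^{-u\sqrt m}=r^{\kappa-1}\sum_{p=0}^\infty Q(p)r^pX_p(u).\]
Since $Q(p)$ grows at most polynomially, the tail of the right-hand side converges uniformly on closed subsectors of $\Sigma$. Hence the series is summable, and strictly so in the stated case. By \eqref{eq:rec} its sum is
\[r^{\kappa-1}\sum_{p=0}^\infty Q(p)r^pZ(\ell+\nu+p)=r^{\kappa-1}\left(\widetilde M_U(0)-\lim_{p\to\infty}r^p\widetilde M_U(p)\right).\]
The limit vanishes by \eqref{eq:decay} with $b=4r$.
\end{proof}

\subsection{The general identity}
We say that $\xi_kf$ and $g$ have \emph{no common constant term} if $a_{g|\gamma}(0)b_{f|\gamma}(0)=0$ for all $\gamma\in\SLZ$. We write $E_2=1-24\sum\sigma_1(n)q^n$ and $E_2^*=E_2-12/v$. We are now ready for our main result.

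\begin{theorem}\label{thm:main}
Let $k,\ell,\nu$ satisfy \eqref{eq:weights}, and let $f\in\mathcal H_k(\Gamma(N))$ and $g\in M^!_\ell(\Gamma(N))$. If $k+\nu$ is an integer $\leq1$, assume that $\xi_kf$ and $g$ have no common constant term. Then the following hold for
\[\Phi_\nu(f,g):=[f^+,g]_\nu+\sum_{r\in\frac1N\Z}\Bigg(\sumst_{\substack{m-n=r\\ m\succ n}}a_g(m)b_f(n)K(m,n)\Bigg)q^r.\]
\begin{enumerate}[(i)]
\item The inner sums are finite for $r\leq0$ and summable for $r>0$. They are strictly summable if $k+\nu>1$ or if $\xi_kf$ and $g$ have no common constant term.
\item The series $\Phi_\nu(f,g)$ lies in $M^!_\kappa(\Gamma(N))$ if $\kappa>2$, and in $M^!_2(\Gamma(N))\oplus\C E_2$ if $\kappa=2$.
\item We have $\Phi_\nu(f,g)|_\kappa\gamma=\Phi_\nu(f|\gamma,g|\gamma)$ for all $\gamma\in\SLZ$, where for $\kappa=2$ one replaces $E_2$ by $E_2^*$ on both sides.
\end{enumerate}
\end{theorem}
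\begin{proof}
Let $\rho$ be the part of the right regular representation of $\SLZ/\Gamma(N)$ on which $-1$ acts as $(-1)^\kappa$. The vector $F=([f|\gamma,g|\gamma]_\nu)_\gamma$ transforms with weight $\kappa$ for $\rho$. By \eqref{eq:bracket},
\[F=\sum_h\mathbf a_hq^h+\sum_{m,n}\bx_{m,n}B_{m,n}(v)q^{m-n}.\]
Here the first sum has the components $[(f|\gamma)^+,g|\gamma]_\nu$, and $\bx_{m,n}=(a_{g|\gamma}(m)b_{f|\gamma}(n))_\gamma$. We have $\mathbf a_h\in V_h$ and $\bx_{m,n}\in V_{m-n}$. Let $\mathcal X$ be the finite set of pairs with $m+n\leq0$ and $\bx_{m,n}\neq0$. We choose $\theta_0$ such that \eqref{eq:theta0} holds for all $(m,n)\in\mathcal X$ with $mn<0$.

\emph{Step 1: Decomposition of $F$.} Put $P^-=\sum_{h\leq0}P_{h,\mathbf a_h}$. By Lemma \ref{lem:poincare}, $F_1=F-P^--\be'/v$ is modular for an invariant vector $\be'$, which is zero if $\kappa>2$. Choose a smooth function $\chi_0(y)\geq0$ which is $0$ for $y\leq\frac12$ and $1$ for $y\geq\frac34$, and put
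\[\chi(\tau)=\chi_0(y)\Big/\sum_{\gamma\in\Gamma_\infty\backslash\SLZ}\chi_0(\Im\gamma\tau).\]
Then $F_1=\calP[\chi F_1]$. Moreover $\chi=0$ for $v\leq2\pi$ and $\chi=1$ for $v\geq v_0$. We write
\[\chi F_1=\one_{v\geq v_0}\Bigg(\sum_{(m,n)\in\mathcal X}\bx_{m,n}B_{m,n}q^{m-n}-\be'\varphi_{2,0}\Bigg)+\psi.\]
The remainder $\psi$ is smooth in $x$, and its derivatives in $x$ of each order decay exponentially as $v\to\infty$. So Lemma \ref{lem:decaying} applies to $\psi$ and yields a cusp form $P^+$.

By \eqref{eq:B}, Proposition \ref{prop:growing} applies to all other terms. Indeed, for $m\neq n$ we have $\alpha\in\ell+\nu+\N_0$. For $m=n=0$ only $j=2$ and $j=k+\nu$ occur, and by hypothesis the latter does not occur if it is an integer $\leq1$. For $(m,n)\in\mathcal X$ and $h=m-n$ put
\[L(m,n)=\frac{h^{\kappa-1}}{\Gamma(\kappa-1)}\sum_{\mu=0}^\nu\lambda_\mu m^{\nu-\mu}L_{k+\mu}.\]
For $j=k+\mu$ we have $m^{\nu-\mu}e^{-\pi i\alpha}=(-m)^{\nu-\mu}e^{-\pi i(\ell+\nu)}$. Lemmas \ref{lem:K} and \ref{lem:eval} and equation \eqref{eq:Kneg} therefore show that
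\begin{equation}\label{eq:LK}
L(m,n)+\one_{h>0}\,\pi_h(\one_{v<v_0}U_{m,n})=\begin{cases}K(m,n)&\text{if }m\succ n,\\0&\text{otherwise.}\end{cases}
\end{equation}
We define
\[\Phi=P^-+P^++\sum_{(m,n)\in\mathcal X}L(m,n)P_{m-n,\bx_{m,n}}=\sum_r\mathbf c_rq^r.\]
Since $L(m,m)=0$, the function $\Phi+\be'/v$ is modular of weight $\kappa$ for $\rho$.

\emph{Step 2: The coefficients of $\Phi$.} Let $r>0$. In the following sums we always have $m-n=r$. Consider
\[U=\mathbf a_rv^{\kappa-1}e^{-rv}+\sum_{m+n>0}\bx_{m,n}U_{m,n}+\sum_{(m,n)\in\mathcal X}\bx_{m,n}\one_{v<v_0}U_{m,n}.\]
This is $v^{\kappa-1}e^{-rv}$ times the coefficient of $q^r$ in $F-\one_{v\geq v_0}\sum_{\mathcal X}\bx_{m,n}B_{m,n}q^{m-n}$. By Step 1, $U$ is tame and
\[\pi_r(U)=\mathbf c_r-\sum_{(m,n)\in\mathcal X}L(m,n)\bx_{m,n}.\]
Its poles lie in $-\ell-\nu-\N_0$, unless $\bx_{0,0}\neq0$ and $k+\nu<1$.

On the other hand, the pairs with $m+n>0$ satisfy $m>\max(n,0)$. By Lemma \ref{lem:K}, the finitely many terms of $U$ with $m\leq4r$ are tame with poles in $-\ell-\nu-\N_0$. The term containing $\mathbf a_r$ is tame without poles. Hence the sum over $m>4r$ is tame, and Proposition \ref{prop:sum} applies to each of its components. This proves (i) and gives
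\[\pi_r(U)=\mathbf a_r+\sumst_{m+n>0}K(m,n)\bx_{m,n}+\sum_{(m,n)\in\mathcal X}\pi_r(\one_{v<v_0}U_{m,n})\bx_{m,n}.\]
Comparing the two expressions and using \eqref{eq:LK}, we find
\[\mathbf c_r=\mathbf a_r+\sumst_{m\succ n}K(m,n)\bx_{m,n}.\]
For $r\leq0$ the same formula follows directly from the definition of $\Phi$ and \eqref{eq:LK}, because then $m\succ n$ implies $m+n\leq0$. Thus the component of $\Phi$ at $\gamma$ is $\Phi_\nu(f|\gamma,g|\gamma)$. All components of the invariant vector $\be'$ are equal, so (ii) and (iii) follow.
\end{proof}

\begin{remark}\label{rem:range}
\begin{enumerate}[(i)]
\item By (iii) and bilinearity, $\Phi_\nu(f,g)$ inherits the level and the character of $fg$, and the theorem applies to vector-valued forms.
\item The terms with $m<n\leq0$ cannot be omitted. For $f=E_2^*$, $\ell\in\N$, and $\nu=0$ we have $b_f(0)=-12$ and $K(m,0)=m/\ell$. So $\Phi_0(f,g)=E_2g-\frac{12}\ell Dg$ is a multiple of the Serre derivative, and these terms supply the principal part of $Dg$.
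\item If $k,\ell\in\frac12+\Z$, the only hypothesis is $\kappa\geq2$, which is the usual range of holomorphic projection. For integral weights we make no claim in three cases: $k=1$, which is also excluded in \cite{Mer}; $\ell+\nu\leq0$, where the factor $\Gamma(\ell+\nu)$ in $K$ is infinite; and $k+\nu\leq1$ in the presence of a common constant term.
\end{enumerate}
\end{remark}

\section{The Cases of Weight $\left(\frac32,\frac12\right)$ and $\left(\frac12,\frac32\right)$}\label{sec:weight}
In the weights considered in \cite{Mer}, the kernel $K$ is algebraic up to a constant. Let $\Gamma=\Gamma_1(4N)$.

\begin{theorem}\label{thm:32}
Let $f\in\mathcal H_{3/2}(\Gamma)$, $g\in M^!_{1/2}(\Gamma)$, and $\nu\in\N_0$. Then the inner sums in \eqref{eq:intro} are strictly summable. The series \eqref{eq:intro} lies in $M^!_{2\nu+2}(\Gamma)$ if $\nu>0$, and in $M_2^!(\Gamma)\oplus\C E_2$ if $\nu=0$. Its expansion at any cusp is given by the same formula, applied to the expansions of $f$ and $g$ at that cusp.
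\end{theorem}
\begin{proof}
For $m\succ n$ and $z=1-n/m$, our conventions give $\sqrt{1-z}=\sqrt n/\sqrt m$. By \eqref{eq:2F1} with $b=\nu+\frac12$ and the identity $(\frac32)_\nu=(2\nu+1)!/(4^\nu\nu!)$, we obtain
\[K(m,n)=\frac{2\Gamma(\nu+\frac12)}{\nu!}\left(\sqrt m-\sqrt n\right)^{2\nu+1}=2^{1-2\nu}\sqrt\pi\binom{2\nu}\nu\left(\sqrt m-\sqrt n\right)^{2\nu+1}.\]
This agrees with Definition \ref{def:K} also for $n=0$. Since $k+\nu>1$, Theorem \ref{thm:main} gives all assertions.
\end{proof}

\begin{remark}
Suppose that $g$ and the shadow are holomorphic at the cusps. By the theorem of Serre and Stark they are combinations of unary theta series. For $g=\sum_{m\in\Z}\chi(m)q^{sm^2}$ and $\sum\overline{b_f(n)}q^n=\sum_{n\in\Z}\psi(n)q^{tn^2}$, the inner sums converge, and the correction in \eqref{eq:intro} is $4^{1-\nu}\binom{2\nu}\nu\sqrt\pi\,\Lambda^{\chi,\psi}_{s,t}$ in the notation of \cite{Mer}. At each cusp it contains only positive powers of $q$. So \eqref{eq:intro} is holomorphic at the cusps under the growth assumption on $[f,g]_\nu$ made in \cite[Section 4]{Mer}, and we recover \cite[Theorem 5.4]{Mer}.
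\end{remark}

In Mertens' second theorem, both the shadow and $g$ are required to be unary theta series. These conditions can be dropped as well.

\begin{theorem}\label{thm:12}
Let $f\in\mathcal H_{1/2}(\Gamma)$, $g\in M^!_{3/2}(\Gamma)$, and $\nu\in\N_0$. Then
\[[f^+,g]_\nu+4^{-\nu}\sqrt\pi\binom{2\nu}\nu\sum_{r\in\Z}\Bigg(\sumst_{\substack{m-n=r\\ m\succ n}}a_g(m)b_f(n)\frac{(\sqrt m-\sqrt n)^{2\nu+1}}{\sqrt m\sqrt n}\Bigg)q^r\]
lies in $M^!_{2\nu+2}(\Gamma)$ if $\nu>0$, and in $M_2^!(\Gamma)\oplus\C E_2$ if $\nu=0$. For $n=0$ the fraction is to be read as $-(2\nu+1)m^{\nu-1/2}$. The inner sums are summable, and strictly so if $\nu>0$ or if $\xi_{1/2}f$ and $g$ have no common constant term.
\end{theorem}
\begin{proof}
This follows from Theorem \ref{thm:main} and the second formula in \eqref{eq:2F1} with $b=\nu+\frac12$.
\end{proof}

\section{Examples}\label{sec:ex}
For $\mu\in\N$ let $j_\mu=\sum c_\mu(n)q^n=q^{-\mu}+O(q)$ be the unique such form in $M_0^!(\SLZ)$, so that $j_1=j-744$. An element of $M_2^!(\SLZ)\oplus\C E_2$ is determined by its principal part and its constant term.

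\subsection{Class Number Relations}
For positive $d\equiv3\pmod4$ let $f_d=\sum A_d(m)q^m=q^{-d}+O(q)$ be Borcherds' form of weight $\frac12$ in the Kohnen plus space of level $4$ (cf.\ \cite{Zag}). For instance,
\[f_3=q^{-3}-248q+26752q^4-85995q^5+1707264q^8-\cdots.\]
Replacing $\vartheta$ by $f_d$ gives the following analogue of \eqref{eq:KH}.

\begin{corollary}
For all $r\in\N$ we have
\begin{multline*}
\sum_{m}A_d(m)H(4r-m)+\frac14\sumst_{n\in\Z}A_d(n^2+4r)\left(\sqrt{n^2+4r}-|n|\right)\\
=-24H(d)\sigma_1(r)-r\sum_{1\leq\mu<d/4}\frac{H(d-4\mu)}\mu\,c_\mu(r).
\end{multline*}
\end{corollary}
\begin{proof}
By \cite{HZ}, $\mathscr H$ is the holomorphic part of a form $f$ of weight $\frac32$ with $\sum b_f(n)q^n=\vartheta/(8\sqrt\pi)$. Write $f(\tau)=h_0(4\tau)+h_1(4\tau)$ and $f_d(\tau)=g_0(4\tau)+g_1(4\tau)$ according to the parity of the exponents. The vectors $(h_0,h_1)$ and $(g_0,g_1)$ transform with mutually dual Weil representations (cf.\ \cite[\S5]{EZ}). So $h_0\otimes g_0+h_1\otimes g_1$ is invariant under $\SLZ$, and Theorem \ref{thm:main} shows that
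\[\Phi_0(h_0,g_0)+\Phi_0(h_1,g_1)\in M_2^!(\SLZ)\oplus\C E_2.\]
For $r>0$, the $r$th coefficient of this series is the left-hand side of the claim. For $r\leq0$ it is $H(d+4r)$, because $4\nmid d$. Hence the series equals $H(d)E_2-\sum_{\mu\geq1}\mu^{-1}H(d-4\mu)Dj_\mu$.
\end{proof}

For $d=3$ the right-hand side is $-8\sigma_1(r)$. For $r=1$ the finite sum is $-2311$, so that the divergent series
\[53504-171990\,(\sqrt5-1)+3414528\,(\sqrt8-2)-\cdots\]
is strictly summable to $9212$.

\subsection{The $j$-function}
In the next example both the shadow and $g$ have a pole.

\begin{corollary}
For $\mu\geq\mu'\geq1$ and $r\in\N$ we have, in the sense of strict summability,
\[\sumst_{m\geq1}c_\mu(m)c_{\mu'}(m-r)=\begin{cases}c_{\mu-\mu'}(r)&\text{if }\mu>\mu',\\0&\text{if }\mu=\mu'.\end{cases}\]
\end{corollary}
\begin{proof}
Take $(k,\ell,\nu)=(0,2,0)$, $f=\overline{j_{\mu'}}$, and $g=Dj_\mu$. Since $\varphi_{0,n}q^{-n}=\overline q^{\,n}/n$, we have $f^+=0$ and $b_f(n)=nc_{\mu'}(n)$. There is no common constant term, and $K(m,n)=(m-n)/(mn)$. So for $r>0$ the $r$th coefficient of $\Phi_0(f,g)$ is $r$ times the sum in question. The constant term is $0$. The principal part is $(\mu'-\mu)q^{\mu'-\mu}$, which comes from the pair $(m,n)=(-\mu,-\mu')$. Hence $\Phi_0(f,g)$ equals $Dj_{\mu-\mu'}$ if $\mu>\mu'$, and $0$ if $\mu=\mu'$.
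\end{proof}

\subsection{Mock Modular Forms with Prescribed Shadow}
Explicit mock modular forms whose shadows are unary theta series are constructed, for example, in \cite{LS}. Theorem \ref{thm:main} gives a formula for an arbitrary shadow in terms of its Fourier coefficients. We state it in weight $\frac32$.

\begin{corollary}
Let $\sum\overline{b(n)}q^n\in M^!_{1/2}(\Gamma_1(4N))$. Then
\[-\frac{\sqrt\pi}{\eta(8\tau)^3}\sum_{r=1}^\infty\Bigg(\sumst_{m\geq1}\left(\frac{-4}m\right)b(m^2-r)\left(m-\sqrt{m^2-r}\right)^2\Bigg)q^r,\]
where the inner series is summed with the factors $e^{-um}$, is the holomorphic part of a form in $\mathcal H_{3/2}(\Gamma_1(64N))$ with non-holomorphic coefficients $b(n)$.
\end{corollary}
\begin{proof}
The operator $\xi_{3/2}$ is surjective \cite[Theorem 3.7]{BF}, so there is an $f\in\mathcal H_{3/2}(\Gamma_1(4N))$ with $b_f=b$. Take $g=\eta(8\tau)^3=\sum_{m\geq1}\left(\frac{-4}m\right)mq^{m^2}$ and $\nu=0$. Then $\kappa=3$, and \eqref{eq:2F1} gives $K(m,n)=\sqrt{\pi/m}\,(\sqrt m-\sqrt n)^2$ for $m>0$. Since $g$ has no zeros in the upper half-plane, $\Phi_0(f,g)/g$ is weakly holomorphic of weight $\frac32$. The form $f-\Phi_0(f,g)/g$ has the stated properties.
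\end{proof}

\begin{thebibliography}{99}
\bibitem{BGKR} J.~G. Bradley-Thrush, F.~Garvan, J.~Kalita, and L.~Rolen, \emph{Some convolution identities for mock modular forms arising from the theory of holomorphic projection}, preprint, arXiv:2608.13324 (2026).

\bibitem{BDE} K.~Bringmann, N.~Diamantis, and S.~Ehlen, \emph{Regularized inner products and errors of modularity}, Int. Math. Res. Not. (2017), 7420--7458.

\bibitem{BF} J.~H. Bruinier and J.~Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{BS} J.~H. Bruinier and M.~Schwagenscheidt, \emph{Theta lifts for Lorentzian lattices and coefficients of mock theta functions}, Math. Z. \textbf{297} (2021), 1633--1657.

\bibitem{Coh} H.~Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. \textbf{217} (1975), 271--285.

\bibitem{DK} S.~Das and V.~Kalia, \emph{Shifted convolutions, cycle integrals and nearly holomorphic modular forms}, preprint, arXiv:2612.37630 (2026).

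\bibitem{DMO} Y.~Deng, T.~Matsusaka, and K.~Ono, \emph{Eichler--Selberg relations for singular moduli}, arXiv:2406.14280 (2024).

\bibitem{DIT} W.~Duke, \"O.~Imamo\u{g}lu, and \'A.~T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. (2) \textbf{173} (2011), 947--981.

\bibitem{EZ} M.~Eichler and D.~Zagier, \emph{The Theory of Jacobi Forms}, Progr. Math., vol.~55, Birkh\"auser, 1985.

\bibitem{GZ} B.~H. Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{Har} G.~H. Hardy, \emph{Divergent Series}, Clarendon Press, 1949.

\bibitem{Hec} E.~Hecke, \emph{Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 199--224.

\bibitem{HZ} F.~Hirzebruch and D.~Zagier, \emph{Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus}, Invent. Math. \textbf{36} (1976), 57--113.

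\bibitem{IRR} \"O.~Imamo\u{g}lu, M.~Raum, and O.~K. Richter, \emph{Holomorphic projections and Ramanujan's mock theta functions}, Proc. Natl. Acad. Sci. USA \textbf{111} (2014), 3961--3967.

\bibitem{LS} Y.~Li and M.~Schwagenscheidt, \emph{Mock modular forms with integral Fourier coefficients}, arXiv:2101.05583 (2021).

\bibitem{MM} J.~Males and A.~Mono, \emph{Local Maa{\ss} forms and Eichler--Selberg type relations for negative weight vector-valued mock modular forms}, arXiv:2108.13198 (2021).

\bibitem{Mer} M.~H. Mertens, \emph{Eichler-Selberg type identities for mixed mock modular forms}, Adv. Math. \textbf{301} (2016), 359--382; arXiv:1404.5491.

\bibitem{MO} M.~H. Mertens and K.~Ono, \emph{Special values of shifted convolution Dirichlet series}, Mathematika \textbf{62} (2016), 47--66.

\bibitem{NIST} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

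\bibitem{ORR1} M.~Ortiz, M.~Raum, and O.~K. Richter, \emph{Weighted recursions for Hurwitz class numbers}, preprint, arXiv:2606.04508 (2026).

\bibitem{ORR2} M.~Ortiz, M.~Raum, and O.~K. Richter, \emph{Recursions for mock theta functions}, preprint, arXiv:2606.18110 (2026).

\bibitem{Ran} R.~A. Rankin, \emph{Modular Forms and Functions}, Cambridge University Press, 1977.

\bibitem{St} J.~Sturm, \emph{Projections of $C^\infty$ automorphic forms}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 435--439.

\bibitem{Wang} W.~Wang, \emph{Eichler-Selberg relations for the third-order mock theta functions}, preprint, arXiv:2606.22458 (2026).

\bibitem{Zag} D.~Zagier, \emph{Traces of singular moduli}, Motives, Polylogarithms and Hodge Theory, Part I, International Press, 2002, pp.~211--244.
\end{thebibliography}
\end{document}
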